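\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Sums of Hecke Eigenvalues via the Bergman Kernel]{The Second Moment of Sums of Hecke Eigenvalues via the Bergman Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmichael has evaluated the mean and mean square of \(\sum_{x<n\leq 2x}\lambda_f(n)\), as \(f\) runs over the Hecke cusp forms of large weight \(k\) for \(\mathrm{SL}_2(\mathbb Z)\), for lengths \(x\) below \(k^2\). We give a short proof of these results, with smaller error terms. The sum is written exactly as an integral of \(f\) along a geodesic segment and two horocycles, and the average over \(f\) is read off from the Bergman kernel. No Bessel functions, Kloosterman sums or bounds for individual eigenvalues are needed.
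\end{abstract}

\maketitle

\section{Introduction}

Sums of an arithmetical function often become easier to understand when the function is allowed to vary in a family. Here the family is the orthogonal basis \(\mathcal B_k\) of holomorphic Hecke cusp forms of large even weight \(k\) for \(\mathrm{SL}_2(\mathbb Z)\). Each \(f\in\mathcal B_k\) has an expansion
\[f(z)=\sum_{n\geq1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz},\]
in which the \(\lambda_f(n)\) are real and \(\lambda_f(1)=1\). As in Carmichael \cite{car1}, we put
\[\mathcal S(x,f)\coloneqq\sum_{x<n\leq2x}\lambda_f(n)\quad\text{and}\quad\langle g(f)\rangle\coloneqq\sum_{f\in\mathcal B_k}\frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|^2}\,g(f),\]
where \(\|f\|\) is the Petersson norm. Our purpose is to prove the two main theorems of \cite{car1} by a simpler method, which yields them in the following slightly stronger form.

\begin{theorem}\label{thmmean}
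There is an absolute constant \(\delta>0\) for which the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{meani} For \(1\leq x\leq k^2/(32\pi^2+1)\), we have \(\langle\mathcal S(x,f)\rangle\ll e^{-\delta k}\).
\item\label{meanii} For \(k^2/(32\pi^2-1)\leq x\leq k^2/(16\pi^2+1)\), we have
\[\langle\mathcal S(x,f)\rangle=\frac{(-1)^{k/2}}{4\pi}k+\mathcal O(k^{1/2}).\]
\end{enumerate}
\end{theorem}

The second moment involves the function
\begin{equation}\label{ldef}
L(\xi)\coloneqq\max\big\{0,\min\{\log\xi,\log(2/\xi)\}\big\}\qquad(\xi>0),
\end{equation}
which is supported on \([1,2]\) and peaks at \(\sqrt2\).

\begin{theorem}\label{thmvarsimple}
If \(k\) and \(x\) tend to infinity with \(x=o(k^2/\log^2k)\), then
\[\langle\mathcal S(x,f)^2\rangle\sim x+\frac{(-1)^{k/2}}{2\pi}L\Big(\frac k{4\pi x}\Big)k.\]
\end{theorem}

In \cite[Theorem 1.1]{car1} the two errors are \(e^{-\sqrt k}\) and \(k^{7/8}\) (the condition \(x\geq1\), which excludes the term \(n=1\), is implicit there). The range in \cite[Theorem 1.2]{car1} is \(x=o(k^2/\log^6k)\). Theorem \ref{thmvar} below supplies an error term for Theorem \ref{thmvarsimple}, and implies all three parts of the quantitative result \cite[Theorem 4.1]{car1}. Like \cite{car1}, we obtain no asymptotic for the second moment when \(x\asymp k^2\). Longer sums are treated by Carmichael in \cite{car2}. Low moments of sums of eigenvalues have since been studied by Xu and Zheng \cite{xuzheng} in the weight aspect, and by Hamdan, Leung and Wong \cite{hlw} in the level aspect.

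The only earlier proof that we know of is that of \cite{car1}. It starts from the Petersson trace formula, and uses uniform asymptotics for the Bessel function \(J_{k-1}\), including those in the Airy regime. The sums are smoothed with the help of the bounds of Deligne and Shiu. For \(x\leq k^{1+\epsilon}\), the off-diagonal terms are evaluated by Poisson summation in two variables and stationary phase, in the manner of Hough \cite{hough}. For larger \(x\) there is a second argument, which uses Vorono\"i summation, Mellin and Hankel inversion, and the second moment of the zeta function.

We use none of these tools. Our starting point is the series for the Bergman kernel. This is the identity whose Fourier coefficients give the Petersson formula, and we leave it unexpanded. Its terms are indexed by the modular group, and each is the \(k\)th power of an elementary function of modulus at most \(1\). With \(T=4\pi x/(k-1)\), we express \(\mathcal S(x,f)\) exactly as an integral of \(f\) over the segment \([iT,2iT]\), plus two integrals over horocycles which account for the sharp cut-offs. The horocycles contribute only to the error term, and the triangle inequality is enough to show this. On the segment, the translations produce the main term \(x\), the inversion \(z\mapsto-1/z\) produces the secondary term, and all other group elements are negligible. This also explains the function \(L\): the hyperbolic length of the overlap of the segment with its image under the inversion is \(2L(1/T)\).

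The ingredients are classical. Integration of \(f\) along the imaginary axis is Hecke's method. Integration along a horocycle against a Dirichlet kernel is the usual proof of the Hecke--Wilton bound for sums of coefficients (see \cite[Theorem 5.3]{iwaniec}). Lemma \ref{rep} combines the two so as to be uniform in \(k\). Kernel estimates like Lemma \ref{kernelbound} are familiar from the sup-norm problem; see Steiner \cite{steiner} and Huang, Lester, Wigman and Yesha \cite{hlwy}, and compare the lattice point count \cite[Lemma 2.11]{iwaniecspectral}. Borthwick, Paul and Uribe \cite{bpu} found large weight asymptotics for integrals of the kernel along fixed curves on a compact surface, and Lemma \ref{mainterm} is an elementary calculation in the same spirit. What we add is the observation that these ideas suffice for the moments of \(\mathcal S(x,f)\).

\begin{remark}
Section \ref{secprelim} contains the kernel estimate and the integral representation. Theorems \ref{thmmean} and \ref{thmvarsimple} are deduced in Sections \ref{secmean} and \ref{secvar} respectively, and these two sections can be read independently.
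\end{remark}

\section{Preliminaries}\label{secprelim}

\subsection{Notation}
The weight \(k\) is even and sufficiently large, so \(i^k=(-1)^{k/2}\). Implied constants are absolute, as is the constant \(\delta>0\), which may change from line to line. We write \(e(u)=e^{2\pi iu}\) and fix \(\eta=1/400\), noting that \(\eta<1/(32\pi^2)\). Let \(G=\mathrm{PSL}_2(\mathbb Z)\), and let \(G_\infty\) be the subgroup of translations. Points of the upper half-plane are written \(z=u+iy\) and \(w=u'+iv\). Set
\[\kappa=\frac{k-1}2,\quad K=\frac{k-1}{4\pi},\quad C=\frac{\Gamma(2\kappa)}{4^\kappa\Gamma(\kappa)^2},\quad W(t)=\frac{(2\pi t)^\kappa e^{-2\pi t}}{\Gamma(\kappa)},\quad\beta(t)=\frac{2\sqrt t}{1+t}.\]
Euler's integral and Stirling's formula give
\begin{equation}\label{Wfacts}
\int_0^\infty W(t)\frac{dt}t=1,\qquad\int_0^\infty W(t)dt=K,\qquad W(K)\asymp C\asymp k^{1/2}.
\end{equation}
Since \(W(Kt)=W(K)(te^{1-t})^\kappa\), the function \(W\) is concentrated near \(K\):
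\begin{equation}\label{Wtail}
W(Kt)\ll e^{-\delta k}te^{-t}\quad\text{if }|t-1|\geq\eta/2.
\end{equation}
We have \(\beta(e^{2s})=1/\cosh s\). Thus \(\beta(t)=\beta(1/t)\leq1\), the function \(\beta\) increases on \((0,1]\), and for \(r\geq1\)
\begin{equation}\label{betaint}
\int_0^\infty\beta(t)^r\frac{dt}t=2\int_{-\infty}^\infty(1+s^2)^{-(r+1)/2}ds\ll r^{-1/2}.
\end{equation}
Finally, to \(f\in\mathcal B_k\) we attach the function
\begin{equation}\label{Fdef}
F(z)=\frac{(2\pi)^\kappa}{\Gamma(\kappa)}y^{k/2}f(z)=y^{1/2}\sum_{n\geq1}\lambda_f(n)W(ny)e(nu).
\end{equation}
For \(\gamma\in G\), the values \(F(\gamma z)\) and \(F(z)\) differ by a factor of modulus \(1\) which is independent of \(f\). On the imaginary axis \(F\) is real, and \(F(i/y)=i^kF(iy)\).

\subsection{The Bergman Kernel}
We quote one result about cusp forms, which goes back to Petersson. See \cite[Theorem 1]{zagier}, or \cite[(3.7)]{hlwy} and \cite[(2.5)]{hanhuang} for the form given here.

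\begin{lemma}[Bergman Kernel]\label{bergman}
For \(\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G\), let
\[\ell_\gamma(z,w)=\frac{2i\sqrt{yv}}{(cz+d)(\gamma z-\overline w)}.\]
Then
\[(yv)^{k/2}\sum_{f\in\mathcal B_k}\frac{f(z)\overline{f(w)}}{\|f\|^2}=\frac{k-1}{4\pi}\sum_{\gamma\in G}\ell_\gamma(z,w)^k.\]
\end{lemma}

In our notation, this reads
\begin{equation}\label{Bdef}
B(z,w)\coloneqq\langle F(z)\overline{F(w)}\rangle=CK\sum_{\gamma\in G}\ell_\gamma(z,w)^k,\qquad CK\asymp k^{3/2}.
\end{equation}
The Lipschitz formula \(\sum_{m\in\mathbb Z}(\tau+m)^{-k}=\frac{(-2\pi i)^k}{\Gamma(k)}\sum_{n\geq1}n^{k-1}e(n\tau)\), taken at \(\tau=z-\overline w\), shows that the translations contribute
\begin{equation}\label{Binfty}
B_\infty(z,w)\coloneqq CK\sum_{\gamma\in G_\infty}\ell_\gamma(z,w)^k=\sqrt{yv}\sum_{n\geq1}W(ny)W(nv)e(n(u-u')).
\end{equation}
All of our upper bounds for the kernel come from the next lemma.

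\begin{lemma}\label{kernelbound}
Suppose \(v\geq1/8\), let \(z\) be arbitrary, and put \(t_\gamma=\im(\gamma z)/v\). Then
\begin{equation}\label{cosetsum}
\sum_{\gamma\in G_\infty\backslash G}\beta(t_\gamma)^4\ll1,
\end{equation}
and uniformly for \(r\geq6\),
\begin{equation}\label{groupsum}
\sum_{\gamma\in G}|\ell_\gamma(z,w)|^r\ll(1+vr^{-1/2})\sum_{\gamma\in G_\infty\backslash G}\beta(t_\gamma)^{r-2}\ll1+vr^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The sum of a non-negative unimodal function over \(\mathbb Z\) is at most its maximum plus its integral. So for real \(s\), \(H>0\) and \(r\geq2\), the bound (\ref{betaint}) gives
\begin{equation}\label{linesum}
\sum_{m\in\mathbb Z}\Big(1+\frac{(s+m)^2}{H^2}\Big)^{-r/2}\ll1+Hr^{-1/2}.
\end{equation}
The sum (\ref{cosetsum}) is \(G\)-invariant in \(z\), so in proving it we may assume \(y\geq\sqrt3/2\). The trivial coset contributes at most \(1\). Since \(\beta(t)^4\leq16t^2\), the others contribute
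\[\ll\sum_{c\geq1}\sum_{d\in\mathbb Z}\frac{y^2}{|cz+d|^4}\ll\sum_{c\geq1}\frac{y^2(1+cy)}{(cy)^4}\ll1.\]
For (\ref{groupsum}), write
\begin{equation}\label{ellsize}
|\ell_\gamma(z,w)|=\beta(t_\gamma)\Big(1+\frac{(\re\gamma z-u')^2}{H^2}\Big)^{-1/2},\quad\text{where }H=v(1+t_\gamma)\leq\frac{4v}{\beta(t_\gamma)^2}.
\end{equation}
Summing over each coset by (\ref{linesum}) gives the first inequality, and (\ref{cosetsum}) gives the second.
\end{proof}

In particular (cf.\ \cite[\S2.2]{hanhuang}), if \(v\geq1/8\) and \(\theta<1\) is an absolute constant, then the terms of (\ref{Bdef}) with \(|\ell_\gamma(z,w)|\leq\theta\) contribute at most
\begin{equation}\label{discard}
CK\theta^{k-6}\sum_{\gamma\in G}|\ell_\gamma(z,w)|^6\ll ve^{-\delta k}.
\end{equation}

\begin{corollary}\label{averages}
If \(y\geq(1+\eta)/K\), then
\begin{equation}\label{meanF}
\langle F(z)\rangle=y^{1/2}W(y)e(u)+\mathcal O(e^{-\delta k}).
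\end{equation}
If \(m\) and \(n\) are positive integers with \(mn\leq K^2/(1+\eta)\), then
\begin{equation}\label{orthog}
\langle\lambda_f(m)\lambda_f(n)\rangle=\mathbf 1_{m=n}+\mathcal O(e^{-\delta k}).
\end{equation}
\end{corollary}

\begin{proof}
Let \(n\leq K\), take \(v=K/n\), and suppose \(yv\geq1+\eta\). For \(\gamma\notin G_\infty\) we have \(\im\gamma z\leq1/y\), so \(t_\gamma\leq1/(1+\eta)\), and (\ref{ellsize}) gives \(|\ell_\gamma(z,w)|\leq\beta(1+\eta)<1\). Hence \(B=B_\infty+\mathcal O(e^{-\delta k})\) by (\ref{discard}). Integrating against \(e(nu')\) over \(0\leq u'\leq1\) and dividing by \(v^{1/2}W(K)\), we obtain
\[\langle F(z)\lambda_f(n)\rangle=y^{1/2}W(ny)e(nu)+\mathcal O(e^{-\delta k}).\]
The case \(n=1\) is (\ref{meanF}). For (\ref{orthog}) we may assume \(n\leq m\), so that \(n\leq K\). Take \(y=K/m\geq1/K\), integrate against \(e(-mu)\), and divide by \(y^{1/2}W(K)\).
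\end{proof}

\subsection{An Integral Representation}
Integrating (\ref{Fdef}) up the imaginary axis from height \(K/X\) approximately selects the terms \(n\leq X\). The discrepancy can be written as an integral over the horocycle at that height.

\begin{lemma}\label{rep}
Let \(X\geq2\) and \(Y=K/X\). There is a function \(D_X\) on \([-1/2,1/2]\), independent of \(f\), such that
\begin{equation}\label{repformula}
\sum_{n\leq X}\lambda_f(n)=\int_Y^\infty F(iy)\frac{dy}{y^{3/2}}+R_X,\quad\text{where }R_X=Y^{-1/2}\int_{-1/2}^{1/2}F(u+iY)D_X(u)du.
\end{equation}
It satisfies
\begin{equation}\label{Dbounds}
D_X(u)\ll\frac{k^{-1/2}}{|u|}\quad\text{and}\quad\int_{-1/2}^{1/2}|D_X(u)|du\ll k^{-1/2}\log X.
\end{equation}
\end{lemma}

\begin{proof}
Put \(E_n(t)=W(nYt)/W(nY)=t^\kappa\exp(\kappa(1-t)n/X)\), and define
\[\rho(n)=\int_0^1E_n(t)\frac{dt}t\quad\text{for }n\leq X,\qquad\rho(n)=-\int_1^\infty E_n(t)\frac{dt}t\quad\text{for }n>X.\]
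The first identity of (\ref{Wfacts}) shows that
\begin{equation}\label{cutoff}
\mathbf 1_{n\leq X}=\int_Y^\infty W(ny)\frac{dy}y+W(nY)\rho(n).
\end{equation}
As a function of \(n\), the quantity \(E_n(t)\) increases if \(t<1\) and decreases if \(t>1\). Therefore \(\rho\) is monotonic on each of the ranges \(n\leq X\) and \(n>X\), and
\[|\rho(n)|\leq\int_0^\infty E_X(t)\frac{dt}t=\frac1{W(K)}\ll k^{-1/2}.\]
For \(n>2X\), the inequality \(1-t\leq-\log t\) also gives \(|\rho(n)|\leq X/(\kappa(n-X))\). Thus \(\rho\) has total variation \(\mathcal O(k^{-1/2})\), and \(\sum_n\rho(n)^2\ll X/k\).

Let \(D_X(u)=\sum_{n\geq1}\rho(n)e(-nu)\). Partial summation gives the first bound in (\ref{Dbounds}). For the second, use the first when \(|u|>1/X\), and note that by Cauchy--Schwarz and Parseval the range \(|u|\leq1/X\) contributes \(\ll X^{-1/2}(X/k)^{1/2}\). Finally, multiply (\ref{cutoff}) by \(\lambda_f(n)\) and sum over \(n\). The sums converge absolutely because \(W\) decays exponentially, and (\ref{repformula}) follows from (\ref{Fdef}) and Parseval's identity.
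\end{proof}

Let \(x\geq2\). We subtract the case \(X=x\) from the case \(X=2x\), and substitute \(y\mapsto1/y\) in the remaining vertical integral. This gives the exact decomposition
\begin{equation}\label{decomp}
\mathcal S(x,f)=P+R_{2x}-R_x,\quad\text{where }P=i^k\int_T^{2T}F(iy)\frac{dy}{y^{1/2}}\ \text{ and }\ T=\frac xK.
\end{equation}
All three terms are real.

\section{The First Moment: Proof of Theorem \ref{thmmean}}\label{secmean}

\begin{proof}[Proof of Theorem \ref{thmmean}, part \ref{meani}]
Every \(n\) in the sum satisfies \(1<n\leq2x\leq K^2/(1+\eta)\). Apply (\ref{orthog}) with \(m=1\) and sum over \(n\).
\end{proof}

In part \ref{meanii} the segment \([iT,2iT]\) passes through \(iK\), where \(\langle F\rangle\) is large. This is the source of the main term.

\begin{proof}[Proof of Theorem \ref{thmmean}, part \ref{meanii}]
The hypothesis implies \(T\leq K/(1+\eta)\) and \(2T\geq(1+\eta)K\). So (\ref{meanF}), (\ref{Wfacts}) and (\ref{Wtail}) give
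\[\langle P\rangle=i^k\int_T^{2T}W(y)dy+\mathcal O(e^{-\delta k})=i^kK+\mathcal O(e^{-\delta k}).\]
By (\ref{decomp}), it remains to prove \(\langle R_X\rangle\ll k^{1/2}\) for \(X\in\{x,2x\}\). Put \(U=X/K\), so that \(K/2\leq U\leq2K\). If \(z=u+i/U\) with \(|u|\leq1/2\), then \(-1/z\) has imaginary part
\[h=h(u)=\frac U{1+U^2u^2}\geq\frac3U\geq\frac{1+\eta}K.\]
Applying (\ref{meanF}) at \(-1/z\), we find \(|\langle F(z)\rangle|=h^{1/2}W(h)+\mathcal O(e^{-\delta k})\). Let \(\mathcal U\) be the set of \(u\) for which \(|h/K-1|<\eta/2\). By (\ref{Wtail}) and (\ref{Dbounds}),
\[\langle R_X\rangle\ll Kk^{-1/2}\int_{\mathcal U}W(h)\frac{du}{|u|}+e^{-\delta k}.\]
If \(U=T\), then \(\mathcal U\) is empty because \(h\leq U\). If \(U=2T\), then on \(\mathcal U\) we have
\[\Big|\frac{uh'(u)}{h(u)}\Big|=2\Big(1-\frac hU\Big)\geq2\Big(1-\frac{1+\eta/2}{1+\eta}\Big)\gg1.\]
As \(h\) is monotonic on each side of \(u=0\), the integral over \(\mathcal U\) is \(\ll\int_0^\infty W(h)dh/h=1\).
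\end{proof}

\section{The Second Moment: Proof of Theorem \ref{thmvarsimple}}\label{secvar}

Theorem \ref{thmvarsimple} will follow from a quantitative statement.

\begin{theorem}\label{thmvar}
Let \(L\) be given by (\ref{ldef}).
\begin{enumerate}[label=(\roman*)]
\item\label{vari} For \(0<x\leq k/(32\pi)\), we have \(\langle\mathcal S(x,f)^2\rangle=x+\mathcal O(1)\).
\item\label{varii} For \(x\geq k/(32\pi)\), we have
\[\langle\mathcal S(x,f)^2\rangle=x+\frac{(-1)^{k/2}}{2\pi}L\Big(\frac k{4\pi x}\Big)k+\mathcal O\Big(\Big(\frac x{k^{1/2}}+\frac{x^2}{k^2}\Big)\log^2x\Big).\]
\end{enumerate}
\end{theorem}

Indeed, with \(\xi=k/(4\pi x)\) the main term in part \ref{varii} equals \(x(1+2i^k\xi L(\xi))\). This is at least \(x/100\), since \(0\leq2\xi L(\xi)\leq\sqrt2\log2<0.99\). The error term is \(o(x)\) when \(x=o(k^2/\log^2k)\), and \(L(\xi)=0\) in the range of part \ref{vari}. Theorem \ref{thmvarsimple} follows.

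\begin{remark}
For \(x\leq k^{1+\epsilon}\), the error in part \ref{varii} is \(\mathcal O_\epsilon((k^{1/2+\epsilon}+k^{2\epsilon})\log^2k)\). For \(k\leq x\leq k^2\), it is \(\mathcal O(x^{3/2}k^{-1}\log^2k)\). The errors in parts (ii) and (iii) of \cite[Theorem 4.1]{car1} are \(L(\xi)k^{7/8}+k^{2/3+4\epsilon}\) and \(x^{3/2}k^{-1}\log^3k\) respectively, so both parts are contained in Theorem \ref{thmvar}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmvar}, part \ref{vari}]
Expand the square and apply (\ref{orthog}) to each term. The result is \(\lfloor2x\rfloor-\lfloor x\rfloor+\mathcal O(e^{-\delta k})\).
\end{proof}

From now on \(x\geq k/(32\pi)\), so that \(T\geq1/8\). We use the decomposition (\ref{decomp}), and abbreviate
\[\mathcal E=Tk^{1/2}+T^2\asymp\frac x{k^{1/2}}+\frac{x^2}{k^2}.\]

\subsection{The Geodesic Segment}

\begin{lemma}[Main Term]\label{mainterm}
We have \(\langle P^2\rangle=x+2i^kKL(K/x)+\mathcal O(\mathcal E)\).
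\end{lemma}

\begin{proof}
We insert the series (\ref{Bdef}) into
\begin{equation}\label{Psquare}
\langle P^2\rangle=\int_T^{2T}\int_T^{2T}B(iy,iv)\frac{dydv}{\sqrt{yv}}.
\end{equation}
Both main terms will be integrals against \(p(t)=C\beta(t)^kt^{-1/2}\), which is a probability density concentrated near \(t=1\). Indeed, the beta integral gives
\[\int_0^\infty p(t)dt=C2^k\frac{\Gamma(\kappa+1)\Gamma(\kappa)}{\Gamma(2\kappa+1)}=1,\]
while the substitution \(t=e^{2s}\) and the inequality \(s\leq\sinh s\) for \(s\geq0\) give
\begin{equation}\label{pconc}
\int_0^\infty|\log t|\,p(t)dt=8C\int_0^\infty\frac{s\,ds}{\cosh^{k-1}s}\leq\frac{8C}{k-2}\ll k^{-1/2}.
\end{equation}

\emph{The translations.} By (\ref{Binfty}), these contribute \(\sum_{n\geq1}g(n)^2\) to (\ref{Psquare}), where
\[g(\xi)=\int_T^{2T}W(\xi y)dy=\frac1\xi\int_{T\xi}^{2T\xi}W(y)dy.\]
We have \(\xi g'(\xi)=2TW(2T\xi)-TW(T\xi)-g(\xi)\). The first identity of (\ref{Wfacts}) therefore shows that \(0\leq g\leq2T\) and \(\int_0^\infty|g'|\leq4T\). So we may replace the sum by \(\int_0^\infty g^2\), with an error of at most \(\int_0^\infty|(g^2)'|\leq16T^2\). By Euler's integral,
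\[\int_0^\infty W(\xi y)W(\xi v)d\xi=\frac{\Gamma(k)(yv)^\kappa}{2\pi\Gamma(\kappa)^2(y+v)^k}=CK\frac{\beta(v/y)^k}{\sqrt{yv}}.\]
Integrating over \(y\) and \(v\), and substituting \(v=ty\), we obtain
\[\int_0^\infty g(\xi)^2d\xi=K\int_0^\infty p(t)\Big(\int_{[T,2T]\cap[T/t,2T/t]}dy\Big)dt.\]
The inner integral is \(T+\mathcal O(T|\log t|)\). By (\ref{pconc}), the translations contribute \(KT+\mathcal O(\mathcal E)=x+\mathcal O(\mathcal E)\).

\emph{The inversion.} If \(\gamma z=-1/z\), then \(\ell_\gamma(iy,iv)=-i\beta(yv)\). Substituting \(v=t/y\), we see that this term contributes
\[i^kK\int_0^\infty p(t)\Big(\int_{[T,2T]\cap[t/(2T),t/T]}\frac{dy}y\Big)dt=2i^kK\int_0^\infty p(t)L\Big(\frac{\sqrt t}T\Big)dt.\]
Since \(L(\xi)\) is a Lipschitz function of \(\log\xi\), the bound (\ref{pconc}) shows that this equals \(2i^kKL(1/T)+\mathcal O(k^{1/2})\).

\emph{The remaining terms.} These have \(c\neq0\) and \((a,d)\neq(0,0)\). Using \(ad-bc=1\), we compute
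\[\frac4{|\ell_\gamma(iy,iv)|^2}=\frac{(ay+dv)^2+(b-cyv)^2}{yv}=2+\Big(a^2\frac yv+d^2\frac vy\Big)+\Big(\frac{b^2}{yv}+c^2yv\Big).\]
In (\ref{Psquare}) we have \(1/2\leq y/v\leq2\) and \(yv\geq1/64\). If \(b\neq0\), the two brackets are at least \(1/2\) and \(2\) respectively. If \(b=0\), then \(ad=1\), and they are at least \(2\) and \(1/64\). In either case the right-hand side is at least \(4+1/64\). So (\ref{discard}) applies, and these terms contribute \(\mathcal O(T^2e^{-\delta k})\) to (\ref{Psquare}).
\end{proof}

\subsection{The Horocycles}

\begin{lemma}[Error Terms]\label{errorterms}
For \(X\in\{x,2x\}\), we have \(\langle R_X^2\rangle\ll\mathcal E\log^2x\) and \(\langle PR_X\rangle\ll\mathcal E\log x\).
\end{lemma}

\begin{proof}
By Lemma \ref{rep}, \(R_X\) is the integral of \(F\) against a complex measure on the line \(\im z=K/X\). This measure is independent of \(f\), and has total variation
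\[M\ll T^{1/2}k^{-1/2}\log x.\]
Any point \(w\) on this line is \(G\)-equivalent to a point whose imaginary part lies between \(\sqrt3/2\) and \(\max(K/X,X/K)\ll T\). Since \(|B(z,w)|\) is \(G\)-invariant in \(w\), the bound (\ref{groupsum}) with \(r=k\) gives \(B(z,w)\ll k^{3/2}(1+Tk^{-1/2})\) for every \(z\). Hence
\[\langle R_X^2\rangle\ll M^2k^{3/2}(1+Tk^{-1/2})\ll\mathcal E\log^2x.\]

In the cross term, integration along the segment saves a factor \(k^{-1/2}\). For \(h>0\) and \(T\leq v\leq2T\) we have \(\beta(h/v)\leq\sqrt2\beta(h/T)\). So by (\ref{betaint}),
\[\int_T^{2T}\beta(h/v)^{k-2}\frac{dv}v\ll\beta(h/T)^4\int_0^\infty\beta(t)^{k-6}\frac{dt}t\ll k^{-1/2}\beta(h/T)^4.\]
We take \(h=\im\gamma z\) and use the first inequality of (\ref{groupsum}), followed by (\ref{cosetsum}). This shows that for every \(z\),
\[\int_T^{2T}|B(z,iv)|\frac{dv}v\ll k(1+Tk^{-1/2})\sum_{\gamma\in G_\infty\backslash G}\beta\Big(\frac{\im\gamma z}T\Big)^4\ll k(1+Tk^{-1/2}).\]
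Consequently \(\langle PR_X\rangle\ll MT^{1/2}k(1+Tk^{-1/2})\ll\mathcal E\log x\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvar}, part \ref{varii}]
Square (\ref{decomp}) and average over \(f\). Since \((R_{2x}-R_x)^2\leq2R_{2x}^2+2R_x^2\), Lemmas \ref{mainterm} and \ref{errorterms} give
\[\langle\mathcal S(x,f)^2\rangle=x+2i^kKL(K/x)+\mathcal O(\mathcal E\log^2x).\]
Replacing \(K\) by \(k/(4\pi)\) changes the second term by \(\mathcal O(1)\), and the theorem follows.
\end{proof}

\end{document}
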